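# Summing the massless form-factor expansion in quantum impurity problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum over all intermediate states in the zero-temperature correlators of integrable impurity models. The result is a series which converges at every frequency and every distance, with an explicit remainder. Each coefficient follows from finitely many free-field contractions. The method covers the spin-1/2 Kondo model for all anisotropies $0<g\le1$, including the isotropic point, and tunneling between quantum Hall edges at fillings $1/t$. We show that the spectral function of the two-state system is maximal at zero frequency exactly when $g\ge g_c=0.3266\ldots$, so the threshold is not $1/3$. We also derive Frota's empirical shape of the Kondo resonance, with an error below 0.4% of the peak height out to the half width.

## Introduction

Saleur's lectures [1], based on work with Lesage and Skorik [2], compute impurity correlators by inserting states of massless solitons and breathers and keeping the first few terms. Three difficulties are left open there. The sum over particle numbers is not carried out. The expansion behaves badly near the isotropic Kondo point $g=1$. For vertex operators, the individual terms diverge in the infrared. Burshtein and Goldstein [3] have since treated general $g<1$ and three-point functions, still by expanding in the number of particles.

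A second approach expands around the strong-coupling fixed point, using the conserved charges of Bazhanov, Lukyanov and Zamolodchikov [4]. Lesage and Saleur [5,6] showed how to do this order by order, and used Padé approximants to reach the crossover region. They left the question of convergence open. Related low-energy expansions appear in [7,8].

We combine the two approaches. The quasiparticle basis shows that a correlator is an average of products of reflection amplitudes, and these products obey a bound independent of the number of particles. The conserved charges give the Taylor coefficients of the average without any form factor. Together, these facts give three results which, to our knowledge, are new:

1. A series with an explicit remainder, convergent at all frequencies and distances. It gives the AC conductance, the spin response, the electron $T$-matrix and the Friedel oscillations, with $g=1$ included for the Kondo model (sections 2–6).
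2. The exact coupling at which the maximum of the two-state spectral function leaves zero frequency (section 5.2).
3. A derivation of the Frota line shape [9], with an error bound (section 5.3).

As in [1], the massless scattering description is taken as given. The facts we borrow are listed in section 1.1. Decimal numbers below are evaluations of closed formulas.

## 1. Some generalities on massless scattering

### 1.1 The scattering data

We unfold the half line and work with one chiral boson. Its current and vertex operators obey $J(z)J(0)\sim z^{-2}$ and $J(z)V_\alpha(0)\sim\alpha V_\alpha(0)/z$. Products are Wick ordered, and $\oint=\int dx/2\pi$.

The impurity couples to $V_{\pm\sqrt{2g}}$, of dimension $g$. We consider the Kondo model for $0<g\le1$, and the boundary sine-Gordon (BSG) model for $g=1/t$, $t=2,3,\dots$ We set
$$T_B=1,\qquad \xi=\frac g{1-g},\qquad b=3-g-\frac1g,$$
and $\lambda=t-1=1/\xi$ in the BSG case. Solitons and antisolitons have energy $p=e^\theta$. The breather $m$ exists when $m\xi<1$ and has energy $p=2\sin(\pi m\xi/2)e^\theta$.

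We use three known facts.

**(a) Factorized scattering [1,10,11].** The multiparticle states are complete. The impurity scattering operator $\mathcal S$, normalized to 1 at the infrared fixed point, multiplies each of them by $\prod_jR_j(p_j)$. Every amplitude is a finite product
$$R(p)=\prod_\zeta\frac{1-p/\zeta}{1-p/\bar\zeta},\qquad \operatorname{Im}\zeta>0.\tag{1}$$

For the Kondo model,
$$R(p)=\frac{1+ip-\eta p^2}{1-ip-\eta p^2},\tag{2}$$
with $\eta=0$ for solitons and antisolitons, and $\eta_m=1/(4\sin^2\frac{\pi m\xi}2)$ for breathers. The zeros are $i$ and $2i\sin^2\frac{\pi m\xi}2\pm\sin\pi m\xi$, respectively.

For the BSG model, let $\tau_j^{\pm},\tau_j^x,\tau_j^z$ act on the $j$-th soliton doublet. Any signs from passing other solitons are absorbed in $\tau_j^\pm$. On $\tau^x=\pm1$, the integral representation of [1], evaluated by residues, gives
$$\ln R_\pm=i\sum_{s\text{ odd}}\frac{p^s}{s\sin(\pi s\xi/2)}\pm i\arctan p^\lambda .$$
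This is (1) with zeros $e^{i\pi(2k-1)\xi/2}$, $1\le k\le\lambda$, where $k$ is odd for $R_+$ and even for $R_-$. To check it, note that $\sum_k\sin\frac{\pi s(2k-1)\xi}2$ equals $1/\sin\frac{\pi s\xi}2$ for odd $s$ and vanishes for even $s$. The breather $m$ has zeros $2i\sin(\pi m\xi/2)e^{i\pi\xi(m+1-2l)/2}$, $1\le l\le m$.

Each amplitude thus has at most $\kappa$ zeros, all with $\operatorname{Im}\zeta\ge\gamma$:

| model | $\kappa$ | $\gamma$ |
|---|---|---|
| Kondo, $\frac12\le g\le1$ | 1 | 1 |
| Kondo, $g<\frac12$ | 2 | $\min(1,2\sin^2\frac{\pi\xi}2)$ |
| BSG, $g=1/t$ | $\max(1,t-2)$ | $\sin\frac{\pi\xi}2$ |

**(b) Local charges [4,6,12].** For odd $s$ there are commuting charges $I_s=\oint h_s$. The density $h_s$ is even in $J$, has dimension $s+1$, and equals $(J^2/2)^{(s+1)/2}$ plus terms with derivatives. In particular
$$h_3=\tfrac14J^4-\tfrac b2J'^2,$$
which is the square of the twisted stress tensor up to total derivatives. There are constants $N_s$ such that $P_s=N_sI_s$ is additive over particles. It equals $e^{s\theta}$ on a soliton or antisoliton, and $2\sin\frac{\pi s}2\sin\frac{\pi sm\xi}2\,e^{s\theta}$ on the breather $m$.

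**(c) The dual cosine [6,13].** In the BSG model, the operators $Q_\pm=\sum_jp_j^\lambda\tau_j^\pm$, summed over soliton doublets, are proportional to $\oint V_{\pm\beta}$ with $\beta^2=2t$.

Put $X_n=\sum_jp_j^n\tau^x_j$. Expanding the amplitudes gives
$$\ln\mathcal S=2i\sum_{s\text{ odd}}\frac{(-1)^{(s-1)/2}}sP_s\qquad\text{(Kondo)},\tag{3}$$
$$\ln\mathcal S=i\sum_{s\text{ odd}}\frac1s\left[\frac{P_s}{\sin(\pi s\xi/2)}+(-1)^{(s-1)/2}X_{s\lambda}\right]\qquad\text{(BSG)}.\tag{4}$$

### 1.2 Elastic amplitudes

Let $O$ be $J$ or a vertex operator. The component of $O|0\rangle$ with energy $\omega$ defines a probability law on quasiparticle configurations. By scale invariance, the law of the fractions $x_j=p_j/\omega$ does not depend on $\omega$. We write $\langle\cdots\rangle$ for this average and set $q_s=P_s/\omega^s$. The expectation value of $\mathcal S$ is
$$r_O(\omega)=\Big\langle\prod_jR_j(\omega x_j)\Big\rangle,\qquad\sum_jx_j=1.\tag{5}$$

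For $O=J$ the weights are squared form factors, and (5) is the full series of [1]. The formulas of [1] for the BSG conductance, and for the Kondo spectral function $S(\omega)=\chi''(\omega)/\omega$, become
$$G(\omega)=\frac g2\,[1-\operatorname{Re}r_J(\omega)],\qquad\frac{S(\omega)}{S(0)}=\frac{1-\operatorname{Re}r_J(\omega)}{2\omega^2}.\tag{6}$$

For vertex operators, a typical configuration contains infinitely many soft particles. This is the infrared catastrophe met in [1]. All our bounds are independent of the number of particles, so they survive the removal of any infrared cutoff.

## 2. The sum over intermediate states

Fix $0\le\sigma<\gamma$ and let $\operatorname{Im}\omega\ge-\sigma$. With $p=\omega x$, one factor of (1) satisfies
$$\left|\frac{p-\zeta}{p-\bar\zeta}\right|^2=1-\frac{4\operatorname{Im}\zeta\operatorname{Im}p}{|p-\bar\zeta|^2}\le\left(\frac{\gamma+x\sigma}{\gamma-x\sigma}\right)^2\le\left(\frac{\gamma+\sigma}{\gamma-\sigma}\right)^{2x}.$$
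The first inequality uses $|p-\bar\zeta|\ge\operatorname{Im}\zeta+\operatorname{Im}p$. The second is the convexity of $\operatorname{artanh}$ on $[0,1)$.

Now multiply over all particles and use $\sum x_j=1$. Every product in (5) obeys the same bound, so $r_O$ is analytic for $\operatorname{Im}\omega>-\gamma$, and
$$|r_O(\omega)|\le\left(\frac{\gamma+\sigma}{\gamma-\sigma}\right)^\kappa\qquad(\operatorname{Im}\omega\ge-\sigma).\tag{7}$$

The real axis lies inside this half plane. The Euler variable
$$w=\frac\omega{\omega+2i\gamma}$$
maps the half plane onto the unit disc. If $r_O=\sum_kr_k\omega^k$ near the origin, substituting $\omega=2i\gamma w/(1-w)$ gives
$$r_O(\omega)=\sum_{n\ge0}c_nw^n,\qquad c_0=1,\qquad c_n=\sum_{k=1}^n\binom{n-1}{k-1}(2i\gamma)^kr_k.\tag{8}$$

On the circle $|w|=\rho$ we have $\operatorname{Im}\omega\ge-2\gamma\rho/(1+\rho)$. Hence (7) gives $|r_O|\le[(1+3\rho)/(1-\rho)]^\kappa$ there. Cauchy's inequality with $\rho=n/(n+1)$ yields our main estimate:
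$$\boxed{\ |c_n|\le e\,(4n+1)^\kappa,\qquad\Big|r_O(\omega)-\sum_{n\le N}c_nw^n\Big|\le e\sum_{n>N}(4n+1)^\kappa|w|^n.\ }\tag{9}$$

For real $\omega$ we have $|w|^2=\omega^2/(\omega^2+4\gamma^2)<1$. **The series (8) therefore converges geometrically at every real frequency.** Each $c_n$ includes states with any number of particles. In the Kondo model the estimate is the same for all $\frac12\le g\le1$, so it does not deteriorate at the isotropic point.

## 3. The coefficients

By (3) and (4), each $r_k$ is a finite combination of averages of products of charges. We now show how to compute all of these averages.

### 3.1 Normalization of the charges

Consider the lowest state with a constant current $J>0$. It is a sea of solitons filling a half line of rapidities. Their density obeys a Wiener–Hopf equation with driving term $e^\theta$ and kernel
$$\frac{\sinh\frac{\pi(1+\xi)k}2}{2\sinh\frac{\pi\xi k}2\cosh\frac{\pi k}2}$$
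in Fourier space. Set $k=is$ and factorize with $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$. The driving term supplies a factor $1/(1+s)$. The density of $\sum_jp_j^s$ per length $2\pi$ is then
$$M(s)=K\Lambda^s\frac{\Gamma(1+\frac{(1+\xi)s}2)}{\Gamma(1+\frac{\xi s}2)\,\Gamma(\frac{3+s}2)},\qquad s\ge0,$$
with $K$ and $\Lambda$ independent of $s$.

These constants are fixed by the soliton number, $M(0)=\sqrt{2g}\,J$, and the energy, $M(1)=J^2/2$. We obtain $M(s)=N_s(J^2/2)^{(s+1)/2}$, where
$$N_s=\frac{(g/\pi)^{(s-1)/2}}{\Gamma(\frac{s+3}2)}\,\frac{\Gamma(\frac{s(1+\xi)}2)}{\Gamma(\frac{s\xi}2)}\left[\frac{\Gamma(\frac\xi2)}{\Gamma(\frac{1+\xi}2)}\right]^s.\tag{10}$$

Derivative terms of $h_s$ vanish in this state, so (10) is the constant in (b). For odd $s$ it is the known result, eq. (3.9) of [6]. We shall also need even $s$. At the isotropic point, Stirling's formula gives
$$N_s\big|_{g=1}=\frac{s^{s/2}}{\pi^{(s-1)/2}\,\Gamma(\frac{s+3}2)}.\tag{11}$$

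### 3.2 The densities

A charge $I=\oint h$ acts on a local field by $I\cdot F=\operatorname{Res}_{z=0}h(z)F(0)$. Write $u_k=\partial^kJ$ and $D=\sum_k(k+1)!\,z^{-k-2}\partial/\partial u_k$. For a polynomial $F$ in the $u_k$, Wick's theorem gives
$$I_3\cdot F=\operatorname{Res}_{z=0}\left[J(z)^3D+\tfrac32J(z)^2D^2+J(z)D^3\right]F+b\sum_ku_{k+3}\frac{\partial F}{\partial u_k}.\tag{12}$$

Split this as $A_++A_0+A_-$, according to the change $+2,0,-2$ in polynomial degree. Let $h^{(j)}$ be the part of $h_s$ with $2j$ derivatives. Modulo total derivatives, $[I_3,I_s]=0$ reads
$$A_+h^{(j)}\equiv-A_0h^{(j-1)}-A_-h^{(j-2)}.\tag{13}$$

This recursion has at most one solution, by a standard argument for the Hopf equation [14]. The operator $A_+$ generates the flow $\dot J=3J^2J'$. If $A_+F\equiv0$, the variational derivative $E=\delta F/\delta J$ is annihilated by the derivation $Y=A_+-3u_0^2\partial$. We have
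$$Yu_0=0,\qquad Yu_1=6u_0u_1^2,\qquad Yu_k=6(k+1)u_0u_1u_k+\cdots\quad(k\ge2),$$
where the dots involve only $u_0,\dots,u_{k-1}$.

Order monomials lexicographically, with higher derivatives first. Then $Y$ multiplies the leading monomial of $E$ by $u_0u_1$ and a positive integer, unless that monomial has no derivatives. For $j\ge1$ this forces $E=0$, and hence $F\equiv0$.

Each step of (13) is thus a finite linear system with an injective rational matrix independent of $g$. It is solvable for generic $g$ [12]. Its solution is therefore polynomial in $b$, and valid for all $g$.

For example, take $h_5=\frac18J^6-AJ^2J'^2+BJ''^2$. Equation (12) gives
$$I_3\cdot h_5\equiv\left(-6A+\tfrac{15}2b+\tfrac{15}2\right)J^3J'^3+\left(-2B+\tfrac25Ab-\tfrac2{15}A+\tfrac18\right)J^3J^{(5)},$$
so that $A=\frac54(b+1)$ and $B=\frac1{48}(12b^2+8b-1)$.

### 3.3 The averages

The charges annihilate the vacuum, and the energy $I_1$ acts as $\partial$. With $n=s_1+\dots+s_k$, it follows that
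$$\langle q_{s_1}\cdots q_{s_k}\rangle=N_{s_1}\cdots N_{s_k}\,\frac{\langle0|O^\dagger(1)\,(I_{s_1}\cdots I_{s_k}\cdot O)(0)|0\rangle}{\langle0|O^\dagger(1)\,\partial^nO(0)|0\rangle}.\tag{14}$$
Indeed, both correlators are Laplace transforms of the same power of $\omega$.

For $O=J$, the ratio is the coefficient of $u_n$ in the resulting field. For $O=V_\alpha$, substitute $u_k\to\alpha\,k!$ in the polynomial multiplying $V_\alpha$, and divide by $(a)_n=a(a+1)\cdots(a+n-1)$, where $a=\alpha^2$.

For the current, $I_3\cdot J=bJ'''+(J^3)'$, and the linear term of $I_3\cdot J^3$ is $J^{(5)}/20$. Hence
$$\langle q_3\rangle=N_3b,\qquad\langle q_3^2\rangle=N_3^2\left(b^2+\tfrac1{20}\right),\qquad\langle q_5\rangle=N_5\frac{12b^2+8b-1}{24}.\tag{15}$$
At $g=\frac12$ these equal $\frac12,\frac3{10},\frac13$. They are the correct values for two free fermions sharing the energy uniformly.

For $V_\alpha$, a single charge requires only the residue of $h_s$ evaluated on $J=\alpha/[z(1-z)]$. This gives
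$$\langle q_3\rangle_{V_\alpha}=N_3\frac{5a+2b}{(a+1)(a+2)}.\tag{16}$$
At $g=1$, $a=2$, this equals the value for $J$, as $SU(2)$ symmetry requires.

The $r_k$ of the Kondo model are continuous in $g$ up to $g=1$. By (9), so are the full amplitudes at fixed $T_B$.

## 4. The conductance at filling $1/t$

### 4.1 General remarks

We still need the operators $X_{s\lambda}$ in (4). Write $Q_\pm=C\oint V_{\pm\beta}$. Only neutral products contribute to $r_O$, so we may take $C>0$.

The commutator $Z=[Q_+,Q_-]$ equals $\sum_jp_j^{2\lambda}\tau^z_j$. Consequently
$$X_{(2k+1)\lambda}=(\tfrac12\operatorname{ad}Z)^kQ_++(-\tfrac12\operatorname{ad}Z)^kQ_-.\tag{17}$$

Since $\beta^2=2t$ is an even integer, $V_{\pm\beta}$ are mutually local. The density of $Z$ is
$$C^2\operatorname{Res}_{z=0}z^{-2t}\exp\Big(\beta\int_0^zJ\Big).$$
Its term without derivatives is $C^2(\beta J)^{2t-1}/(2t-1)!$. In the soliton sea this must equal $M(2\lambda)$, so
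$$C^2=\frac{(2t-1)!\,N_{2t-2}}{(4t)^{t-1/2}}.\tag{18}$$

Every term of (4) now acts by residues of operator products, and (14) applies to all of them. Equations (6), (8) and (9) then determine $G(\omega)$ at all frequencies.

Let $X=X_\lambda/\omega^\lambda$. We have $Q_\mp\cdot J=\pm\beta CV_{\mp\beta}$, and the linear term of $Q_\pm\cdot V_{\mp\beta}$ is $\pm\beta Cu_{2t-2}/(2t-1)!$. Therefore
$$\langle X^2\rangle_J=\frac{N_{2t-2}}{(4t)^{t-3/2}}.$$
For $t=2$ this is $\frac13$, the free-fermion value $\int_0^1(2x-1)^2dx$.

### 4.2 The case $g=1/3$

Here $\kappa=1$ and $\gamma=1/\sqrt2$. With $\varrho=\Gamma(\frac14)/\Gamma(\frac34)$,
$$N_3=\frac{5\varrho^4}{96\pi},\qquad N_5=\frac{77\varrho^4}{288\pi^2},\qquad\langle X^2\rangle=\frac{2\varrho^4}{405\pi^2}.$$
The phase in (4) is $\sqrt2\,(\omega+\frac13q_3\omega^3-\frac15q_5\omega^5)+X\omega^2+O(\omega^6)$. Terms odd in $\tau^x$ average to zero, which leaves
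$$6G=\omega^2+\left\langle\tfrac23q_3+\tfrac12X^2-\tfrac16\right\rangle\omega^4+\left\langle\tfrac19q_3^2-\tfrac25q_5-\tfrac29q_3-\tfrac12X^2+\tfrac1{90}\right\rangle\omega^6+\cdots$$
Using (15), we find $6G=\omega^2-0.42981\,\omega^4+0.19566\,\omega^6+\cdots$. These coefficients include all particle numbers.

## 5. The Kondo model and the two-state system

### 5.1 The spectral function

Write the product in (5) as $e^{2i\delta}$, where
$$\delta=\sum_j\delta_{\eta_j}(\omega x_j),\qquad\delta_\eta(p)=\arg(1+ip-\eta p^2)\ge0.$$
By (3), $\delta=\omega-\frac13q_3\omega^3+\frac15q_5\omega^5-\cdots$. Equation (6) becomes
$$\frac{S(\omega)}{S(0)}=\frac{\langle\sin^2\delta\rangle}{\omega^2}=1-\frac{1+2\langle q_3\rangle}3\,\omega^2+\left\langle\tfrac2{45}+\tfrac49q_3+\tfrac19q_3^2+\tfrac25q_5\right\rangle\omega^4+\cdots\tag{19}$$

At $g=\frac12$ this is $1-\frac23\omega^2+\frac{13}{30}\omega^4$, in agreement with the Toulouse solution in [1]. At the isotropic point,
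$$\frac{S(\omega)}{S(0)}=1-\left(\frac13+\frac{\sqrt3}\pi\right)\omega^2+\left(\frac2{45}+\frac{2\sqrt3}{3\pi}+\frac{95\sqrt5}{72\pi^2}+\frac{63}{80\pi^2}\right)\omega^4+\cdots$$
The continuation to all frequencies is (8), with $\kappa=\gamma=1$.

### 5.2 The disappearance of the peak

In [1] the threshold is placed at $g=\frac13$, from the one-breather term and numerical evaluation of the series (see also [15]). The exact statement is the following.

*The equation*
$$N_3(g)\left(g+\frac1g-3\right)=\frac12\tag{20}$$
*has a unique root in $(0,1]$, namely $g_c=0.3266\ldots$ For $g\ge g_c$, $S(\omega)<S(0)$ at every $\omega>0$. For $g<g_c$, the origin is a strict local minimum and $S$ is maximal at a nonzero frequency.*

**Uniqueness of the root.** Put $z=\xi/2$. The triplication formula turns (10) into
$$N_3=\frac{3\sqrt3}{2\pi}\,\frac{\Gamma(z)\Gamma(z+\frac56)\Gamma(z+1)\Gamma(z+\frac76)}{\Gamma(z+\frac13)\Gamma(z+\frac12)\Gamma(z+\frac23)\Gamma(z+\frac32)}.$$
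The integral representation of $\Gamma'/\Gamma$ gives, with $y=e^{-u/6}$,
$$\frac{d\ln N_3}{dz}=-\int_0^\infty du\,e^{-zu}\frac{(1-y^2)(1-y^3)(1-y^4)}{1-y^6}<0.$$

Thus $\langle q_3\rangle=N_3b$ increases strictly from $-\infty$ to $0$ on $0<g\le(3-\sqrt5)/2$, and is positive beyond. It crosses $-\frac12$ exactly once.

At $g=\frac13$ we have $N_3=1.2703\ldots$ and $\langle q_3\rangle=-0.4234\ldots$ At $g=\frac{13}{40}$, monotonicity gives $\langle q_3\rangle<-1.27\times0.40<-\frac12$. Hence $\frac{13}{40}<g_c<\frac13$.

**The case $g<g_c$.** The curvature in (19) is positive, while $S(\omega)\le S(0)/\omega^2$. This proves the second claim.

**The case $g\ge g_c$.** Now $\xi>\frac{13}{27}$. If breathers exist, $\cos\pi\xi<\sin\frac\pi{54}<\frac1{16}$. Every particle therefore has $0\le\eta\le\frac8{15}$.

Set $\mu=1-3\eta$, so that $q_3=\sum_j\mu_jx_j^3$ and $-\frac35\le\mu\le1$. Differentiating $\delta_\eta$ gives
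$$\delta_\eta'(p)=1-\mu p^2+p^4\,\frac{1-5\eta+5\eta^2+\mu\eta^2p^2}{1+(1-2\eta)p^2+\eta^2p^4}.$$
For $\eta\le\frac13$ the fraction is at most $\mu$, because $1-5\eta+5\eta^2\le\mu$ and $\eta^2\le1-2\eta$. For $\frac13\le\eta\le\frac8{15}$ it is negative. Integrating,
$$\delta_\eta(p)\le p-\tfrac13\mu p^3+\tfrac15\max(\mu,0)\,p^5.$$

Sum over particles and use $\sum_j\max(\mu_j,0)x_j^5\le q_3+\frac35$. With $v=q_3+\frac12\in[-\frac1{10},\frac32]$, we obtain for $0<\omega\le1$
$$0\le\delta\le\delta_*-dv\le\omega+\tfrac15\omega^3,\tag{21}$$
where
$$\delta_*=\omega+\tfrac16\omega^3+\tfrac1{50}\omega^5,\qquad d=\tfrac13\omega^3-\tfrac15\omega^5.$$

We must show that $\langle\sin^2\delta\rangle<\omega^2$. This is immediate for $\omega>1$. For $\frac12\le\omega^2\le1$ it follows from (21), since
$$\arcsin\omega>\omega+\tfrac16\omega^3+\tfrac3{40}\omega^5>\omega+\tfrac15\omega^3.$$

Finally, let $\omega^2\le\frac12$. All the angles in (21) are below $\pi/2$, and $v^2\le\frac75v+\frac3{20}$. Taylor's formula gives
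$$\sin^2\delta\le\sin^2\delta_*-dv\sin2\delta_*+d^2v^2\le\sin^2\delta_*-dv\left(\sin2\delta_*-\tfrac75d\right)+\tfrac3{20}d^2.$$

We have $\omega\le\delta_*<\arcsin\omega\le\pi/4$, and $\sin2\theta\ge\omega$ on $[\omega,\pi/4]$. The bracket is therefore positive. Since $g\ge g_c$ means $\langle v\rangle\ge0$, averaging yields
$$\langle\sin^2\delta\rangle\le\sin^2\delta_*+\frac{\omega^6}{60}.$$
On the other hand,
$$\omega^2-\sin^2\delta_*=\int_{\delta_*}^{\arcsin\omega}\sin2\theta\,d\theta\ge\left(\tfrac3{40}-\tfrac1{50}\right)\omega^6>\frac{\omega^6}{60}.$$
This completes the proof.

A single first breather has $q_3=1-3\eta_1$, which equals $-\frac12$ precisely at $g=\frac13$. The value $\frac13$ is thus the one-breather approximation to (20).

### 5.3 The Kondo resonance

Take $g=1$. The electron is the product of a charge vertex operator and the spin vertex operator $V=V_{1/\sqrt2}$, each of dimension $\frac14$. Only the spin part scatters.

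Both factors have spectral weight $\omega^{-1/2}$. The spin part therefore carries a fraction $y$ of the energy, with density $1/(\pi\sqrt{y(1-y)})$. The electron amplitude at the infrared fixed point is $-1$. The $T$-matrix, normalized to 1 at the Fermi level, is then
$$\mathcal T(\omega)=\frac1\pi\int_0^1\frac{dy}{\sqrt{y(1-y)}}\,\frac{1+r_V(y\omega)}2.\tag{22}$$
Its real part is the line shape of the resonance. Inserting (8) gives a series convergent for all $\omega$, with half the remainder bound (9).

One average already controls $\mathcal T$ over a wide range. From (11) and (16),
$$\langle q_3\rangle_V=\frac{9\sqrt3}{5\pi}=1-\varepsilon,\qquad\varepsilon=0.007608\ldots$$
Here $q_3=\sum x_j^3$, so a single soliton typically carries almost all the spin energy.

To turn this into a bound, write $\delta=\sum_jx_jF(x_j^2)$, where
$$F(u)=\int_0^\omega\frac{dp}{1+up^2}.$$
The function $F$ is decreasing and convex on $[0,1]$. It lies between $F(1)$ and its chord, so
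$$0\le\delta-\arctan\omega\le(\omega-\arctan\omega)(1-q_3).$$
Averaging gives
$$\left|r_V(\omega)-\frac{1+i\omega}{1-i\omega}\right|\le2\varepsilon\,(\omega-\arctan\omega).$$

Now insert this in (22). The averages of $1/(1-i\omega y)$ and $\ln(1+i\omega y)$ are $(1-i\omega)^{-1/2}$ and $2\ln\frac{1+\sqrt{1+i\omega}}2$. For all $\omega\ge0$ we obtain
$$\boxed{\ \left|\mathcal T(\omega)-\frac1{\sqrt{1-i\omega}}\right|\le\varepsilon\left[\frac\omega2-2\arg\left(1+\sqrt{1+i\omega}\right)\right].\ }\tag{23}$$

The square root is Frota's function, originally a fit to numerical renormalization group data [9]. Its width parameter has been related to Fermi-liquid theory by assuming that form [16]. Here the form is derived, and its width parameter is $T_B$. In terms of Wilson's temperature, $T_B\simeq1.550\,T_K$ [5].

The right side of (23) increases with $\omega$. It is below $6\times10^{-4}$ at $\omega=1$, below $4\times10^{-3}$ at $\omega=2.54$, and below $0.03$ at $\omega=10$. Frota's line equals $0.5046$ at $\omega=2.50$ and $0.4949$ at $\omega=2.59$, where the bound is still below $0.0042$. The exact resonance therefore first reaches half its height between $2.50\,T_B$ and $2.59\,T_B$.

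As a check, the expansion of (22) is
$$2\mathcal T=2+i\omega-\frac34\omega^2-i\left(\frac5{12}+\frac{3\sqrt3}{8\pi}\right)\omega^3+\left(\frac{35}{192}+\frac{21\sqrt3}{32\pi}\right)\omega^4+\cdots$$
This agrees with eq. (18) of the arXiv version of [5], except that our terms in $1/\pi$ are larger by $3\sqrt3$. The difference is the factor $s^{s/2}$ of (11), which is absent from eq. (12) of that paper. This factor is required by the limit $g\to1$ of the general formula in [6]. It also appears in the low-field Bethe ansatz magnetization [17].

## 6. Friedel oscillations

Let $\mathcal P(\ell)$ be the envelope of the density oscillations at distance $\ell$ from a barrier in a Luttinger liquid, divided by its infrared fixed-point value. In [1] this is the normalized one-point function of $\cos(\Phi/2)$ in the BSG model.

The chiral parts of this operator are $V_{\pm\alpha}$, with $a=\alpha^2=g/2$. Their spectral weight at energy $E$ is proportional to $E^{a-1}$. The boundary state inserts the amplitudes $R_j(ip_j)$, and propagation supplies $e^{-2\ell E}$. Hence
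$$\mathcal P(\ell)=\int_0^\infty\frac{du\,u^{a-1}e^{-u}}{\Gamma(a)}\,r_{V_\alpha}\!\left(\frac{iu}{2\ell}\right)=\sum_{n\ge0}c_n\int_0^\infty\frac{du\,u^{a-1}e^{-u}}{\Gamma(a)}\left(\frac u{u+4\gamma\ell}\right)^n.\tag{24}$$

By (9), $\sum_n|c_n|w^n$ is at most a constant times $(1+u/4\gamma\ell)^{\kappa+1}$. So (24) converges absolutely for every $\ell>0$, and no infrared subtraction is needed.

Since $\alpha\beta=1$, the charges $Q_\pm$ act on $V_\alpha$ by residues, and all the $c_n$ follow from sections 3 and 4. For instance, $Q_+\cdot V_\alpha=0$ and $Q_-\cdot V_\alpha=CV_{\alpha-\beta}$, which give $\langle X^2\rangle=C^2/(a)_{2t-2}$.

At $g=\frac12$ this yields $\langle X^2\rangle=\frac45$, and (16) gives $\langle q_3\rangle=\frac45$. The large-distance expansion is then
$$\mathcal P=1-\frac1{8\ell}+\frac9{128\ell^2}-\frac{75}{1024\ell^3}+\cdots$$
This matches the known solution $\sqrt{2\ell/\pi}\,e^\ell K_0(\ell)$ [1,18]. At $g=\frac13$ we find
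$$\mathcal P=1-\frac{\sqrt2}{12\ell}+\frac7{144\ell^2}-\frac{\sqrt2\,(91-6N_3)}{5184\,\ell^3}+\cdots$$

## 7. Conclusion

The conductance, spin response and Friedel oscillations studied in [1], together with the Kondo $T$-matrix, are given by convergent series in which all particle numbers are summed. The isotropic point and the vertex operators are covered by the same estimate as the other cases.

The series are not closed forms. At fixed accuracy, the number of terms required by (9) grows like $(\omega/\gamma T_B)^2$, up to a logarithm. Ultraviolet powers and logarithms are therefore not visible term by term, and (23) does not describe the far tails of the resonance. Section 5.2 locates the global maximum of $S$, but does not exclude secondary maxima. Finite temperature, and the BSG model away from $g=1/t$, remain to be treated.
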